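\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\kk}{\Bbbk}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\HC}{\mathrm{HC}}
\newcommand{\Fil}{\mathrm{F}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}

\begin{document}

\title[The center of modular shifted Yangians]
{A short proof of the parabolic description of the center of modular shifted Yangians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brundan and Topley determined the center of the shifted Yangian $Y_n(\sigma)$ in
characteristic $p$, and Chang and Hu described it in terms of parabolic generators.
We give a short proof of the theorem of Chang and Hu. It is valid for every $p$, assumes no
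earlier result about centers, and does not use the parabolic presentation.
The same argument identifies the $p$-center with $Y_n(\sigma)\cap Z(Y_{n+1})$.
\end{abstract}

\maketitle

\section{Introduction}

The Yangian $Y_n$ is a deformation of the enveloping algebra of the current algebra
$\gl_n[t]$; its basic theory can be found in \cite{MNO}.
Brundan and Kleshchev \cite{BK1} attached to every composition $\mu$ of $n$ a system of
{\em parabolic generators} of $Y_n$. These range from the RTT generators, for $\mu=(n)$, to the
Drinfeld generators, for $\mu=(1^n)$. They were used in \cite{BK2} to realize the finite
$W$-algebras of type $A$ as quotients of the {\em shifted Yangians} $Y_n(\sigma)\subseteq Y_n$.

In characteristic $p>0$, Brundan and Topley \cite[Theorem 5.11]{BT} showed that the center of
$Y_n(\sigma)$ is generated by two polynomial subalgebras, the {\em Harish-Chandra center} and the
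{\em $p$-center}. They expressed free generators of these algebras, of their intersection and of
the whole center through the Drinfeld generators.
For $p>2$, Chang and Hu \cite[Theorem 4.11]{CH} obtained the corresponding theorem for the
parabolic generators of any admissible shape $\mu$. They went on to prove that the resulting
$p$-center does not depend on $\mu$ \cite[Theorem 4.18]{CH}.

The proof in \cite{CH} has three laborious parts.
Centrality is checked generator by generator, by means of the parabolic presentation and several
families of identities for iterated commutators \cite[Sections 3.4, 4.2]{CH}.
The leading terms of the diagonal central elements come from the power series calculations of
\cite[Section 2]{BT}.
The intersection of the two central subalgebras requires the comparison of the Drinfeld and RTT
$p$-centers in \cite[Theorem 6.9]{BT}.

The aim of this article is to prove both theorems of Chang and Hu (Theorem \ref{thm:main} below)
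without these three parts. Each of them is replaced by one observation.
\begin{enumerate}
\item An element of $Y_n$ that commutes with some shifted Yangian is central in $Y_n$
(Proposition \ref{prop:centralizer}). Every root vector lies in a shifted Yangian in which a
change of shift matrix turns it into $t_{i,j}^{(1)}$. Its $p$-th power is therefore central
because $e_{i,j}^{\,p}=0$ as a matrix (Proposition \ref{prop:offdiagonal}).
\item If $t_{i,j}^{(r)}$ is given degree $pr-1$, the associated graded algebra is the
symmetric algebra of $\gl_n[t]$, and all the leading terms we need can be read off at once
(Lemmas \ref{lem:gr} and \ref{lem:norm}). The loop filtration and the center of the enveloping
algebra play no role.
\item The $p$-center equals $Y_n(\sigma)\cap Z(Y_{n+1})$. This settles both its intersection with
the Harish-Chandra center and its independence of $\mu$.
\end{enumerate}

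From \cite{BT} we quote only the PBW theorems, two of the Drinfeld relations and the change of
shift matrix (Theorems \ref{thm:PBW} and \ref{thm:Drinfeld}). These facts read the same in every
characteristic, say nothing about centers, and underlie the earlier proofs as well.

Several of the ideas have earlier sources. The overall plan, which is to bound the center in a
graded algebra and then lift generators, is that of \cite{BT}, and
Lemma \ref{lem:invariants}(1) is a variant of \cite[Lemma 3.2]{BT}.
The change of shift matrix is also applied to $p$-th powers in \cite{BT,CH}, but only after their
centrality in $Y_n$ has been established by calculation.
Goodwin and Topley \cite[Section 2.6]{GT} proved the analogue of (3) for the enveloping algebra
of the centralizer of a nilpotent matrix.
The shift operator in Lemma \ref{lem:cartan} is a standard device (see \cite[Section 2]{GTL}),
and a conjugation formula serves the same purpose in \cite[Proposition 5.1]{CHH}.
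Lemmas \ref{lem:gauss} and \ref{lem:shape} are known from \cite{BK1,BK2} in characteristic zero;
we include proofs. We have not seen observations (1) and (2) used elsewhere.

Section \ref{sec:current} contains a lemma on invariants in the symmetric algebra.
In Section \ref{sec:yangians} we relate the parabolic generators to the Drinfeld generators and
introduce the filtration. Section \ref{sec:centers} constructs the central elements and ends with
the main theorem.

\emph{The ground field $\kk$ is algebraically closed of characteristic $p>0$; the case $p=2$ is
allowed.}

\section{The shifted current algebra}\label{sec:current}

\subsection{Shift matrices}
An $n\times n$ matrix $\sigma=(s_{i,j})$ of non-negative integers is a {\em shift matrix} if
$s_{i,j}+s_{j,k}=s_{i,k}$ whenever $j$ lies weakly between $i$ and $k$.
Its diagonal is zero, and it is determined by the entries $s_{h,h+1}$ and $s_{h+1,h}$, which
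may be chosen freely.

Let $\fg:=\gl_n[t]$, regarded as the upper left corner of $\gl_{n+1}[t]$.
Write $e_{i,j}$ for the matrix units, and put $z_r:=\sum_{i=1}^n e_{i,i}t^r$ and
\[
X_\sigma:=\{e_{i,j}t^r;~1\leq i,j\leq n,\ r\geq s_{i,j}\},\qquad
X_\sigma^\circ:=X_\sigma\setminus\{e_{1,1}t^r;~r\geq 0\}.
\]
The {\em shifted current algebra} $\fg_\sigma$ is the span of $X_\sigma$. A second basis of it is
$X_\sigma^\circ\cup\{z_r;~r\geq0\}$. Note that $\fg_\sigma$ contains $\gl_nt^M$ for all large $M$.

\subsection{Invariants in $S(\fg_\sigma)$}
The Lie bracket extends to a Poisson bracket $\{\cdot,\cdot\}$ on the symmetric algebras
$S(\fg)\subseteq S(\gl_{n+1}[t])$.

\begin{Lemma}\label{lem:invariants}
Let $N\in\{n,n+1\}$. Suppose that $\varphi\in S(\fg_\sigma)$ satisfies $\{xt^M,\varphi\}=0$ for all
$x\in\gl_N$ and all large $M$.
\begin{enumerate}
\item If $N=n$, then $\varphi\in\kk[z_r,\,y^p;~r\geq0,\ y\in X_\sigma^\circ]$.
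\item If $N=n+1$, then $\varphi\in\kk[y^p;~y\in X_\sigma]$.
\end{enumerate}
\end{Lemma}

\begin{proof}
View $\varphi$ as a polynomial in the variables $X_\sigma^\circ\cup\{z_r;~r\geq 0\}$ in case (1), and in
the variables $X_\sigma$ in case (2). For $r\geq0$, let $\Phi_r$ be the $N\times N$ matrix whose
$(i,j)$-entry $\varphi_{i,j,r}$ is $\partial\varphi/\partial(e_{i,j}t^r)$ if $e_{i,j}t^r$ is one of the
variables, and is $0$ otherwise. We have to show that every $\Phi_r$ is zero.

Take $M$ large, and in particular greater than every exponent of $t$ occurring in $\varphi$.
Since the $z_r$ are central in $\fg$, in both cases the Leibniz rule gives
\[
0=\{xt^M,\varphi\}=\sum_{i,j,r}\big([x,e_{i,j}]t^{M+r}\big)\,\varphi_{i,j,r}\qquad(x\in\gl_N).
\]
No variable $e_{k,l}t^{M+r}$ occurs in any derivative of $\varphi$. Comparing the coefficients of
these variables, we get $[x,\Phi_r]=0$ for all $x\in\gl_N$, so $\Phi_r$ is a scalar matrix.
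Its $(1,1)$-entry is zero in case (1), and its $(n+1,n+1)$-entry is zero in case (2).
Hence $\Phi_r=0$.
\end{proof}

\section{Modular Yangians}\label{sec:yangians}

\subsection{The RTT generators}
The algebra $Y_n$ has generators $t_{i,j}^{(r)}$, for $1\leq i,j\leq n$ and $r>0$, and relations
\begin{equation}\label{RTT}
[t_{i,j}^{(r)},t_{k,l}^{(s)}]=\sum_{q=0}^{\min(r,s)-1}
\big(t_{k,j}^{(q)}t_{i,l}^{(r+s-1-q)}-t_{k,j}^{(r+s-1-q)}t_{i,l}^{(q)}\big),
\end{equation}
where $t_{i,j}^{(0)}:=\delta_{i,j}$. A special case is
\begin{equation}\label{adjoint}
[t_{k,l}^{(1)},t_{i,j}^{(r)}]=\delta_{l,i}t_{k,j}^{(r)}-\delta_{k,j}t_{i,l}^{(r)}.
\end{equation}
The coefficient of $u^{-r}$ in a series $X(u)$ is always written $X^{(r)}$.
Let $T(u)$ be the matrix with entries $t_{i,j}(u):=\sum_{r\geq0}t_{i,j}^{(r)}u^{-r}$.
We use two standard symmetries of \eqref{RTT} (cf.\ \cite[Section 1]{MNO}): the automorphisms
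$T(u)\mapsto gT(u)g^{-1}$ for $g\in GL_n(\kk)$, and the anti-automorphism
$\tau:t_{i,j}^{(r)}\mapsto t_{j,i}^{(r)}$.

\begin{Theorem}[{\cite[Theorem 4.1]{BT}}]\label{thm:PBW}
For any total order on the $t_{i,j}^{(r)}$ with $r>0$, the ordered monomials form a basis of $Y_n$.
\end{Theorem}

In particular, $Y_n$ is the subalgebra of $Y_{n+1}$ generated by the $t_{i,j}^{(r)}$ with $i,j\leq n$.

\subsection{Gauss decomposition and root vectors}
A composition $\mu=(\mu_1,\dots,\mu_m)$ of $n$ cuts $\{1,\dots,n\}$ into $m$ consecutive blocks.
Let $[i]$ be the number of the block containing $i$.
Over any algebra, a matrix of power series in $u^{-1}$ with constant term $I$ is uniquely the
product of a block lower unitriangular, a block diagonal and a block upper unitriangular matrix.
For the shapes $\mu$ and $(1^n)$ respectively, we write
\[
T(u)=F(u)D(u)E(u)=f(u)d(u)e(u).
\]
By uniqueness, $\tau(D_{i,j}(u))=D_{j,i}(u)$ and $\tau(E_{i,j}(u))=F_{j,i}(u)$.
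The {\em Drinfeld generators} are the coefficients of $d_i(u):=d_{i,i}(u)$,
$e_h(u):=e_{h,h+1}(u)$ and $f_h(u):=f_{h+1,h}(u)$. Note that $e_h^{(1)}=t_{h,h+1}^{(1)}$.
Without an argument or a superscript $(r)$, the notation $e_{i,j}$ still means a matrix unit.

We index all matrix entries by $1,\dots,n$. If $i$ is the $i'$-th index of block $a$ and $j$ is the
$j'$-th index of block $b$, then our $D_{i,j}$, $E_{i,j}$, $F_{j,i}$ are written $D_{a;i',j'}$,
$E_{a,b;i',j'}$, $F_{b,a;j',i'}$ in \cite{CH}.

\begin{Lemma}\label{lem:gauss}
Let $f'(u)$ and $e'(u)$ be the block diagonal parts of $f(u)$ and $e(u)$.
\begin{enumerate}
\item We have $D(u)=f'(u)d(u)e'(u)$. If $k$ is the first index of a block, then
$D_{k,k}(u)=d_k(u)$. If $k$ is the last index of a block, then $E_{k,j}(u)=e_{k,j}(u)$ for $j>k$.
\item Let $[i]<[j]$. Then $E_{i,j}^{(r)}=[e_i^{(1)},E_{i+1,j}^{(r)}]$ if $[i]=[i+1]$, and
$E_{i,j}^{(r)}=[E_{i,j-1}^{(r)},e_{j-1}^{(1)}]$ if $[j-1]=[j]$.
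\item For $j>i+1$ we have $e_{i,j}^{(r)}=[e_{i,j-1}^{(r)},e_{j-1}^{(1)}]$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Factor each block of $D$ to get $D=f''d''e''$, where $d''$ is diagonal and $f''$, $e''$ are block
diagonal and lower, respectively upper, unitriangular. Then $T=(Ff'')d''(e''E)$, so $f=Ff''$, $d=d''$
and $e=e''E$. Hence $f''=f'$ and $e''=e'$. If $k$ is first in its block, then row $k$ of $f'$ and
column $k$ of $e'$ are unit vectors. If $k$ is last in its block, then row $k$ of $e'$ is a unit
vector. This gives the remaining claims.

(2) Let $[k]=[l]$. By \eqref{adjoint}, the block diagonal matrix $A:=t_{k,l}^{(1)}I-e_{l,k}$ commutes
with $T(u)$. So conjugation by $I+u^{-1}A$ fixes $T(u)$, and by uniqueness it fixes $E(u)$.
Thus $A$ commutes with $E(u)$, which says that
\[
[t_{k,l}^{(1)},E_{a,b}(u)]=\delta_{l,a}E_{k,b}(u)-\delta_{k,b}E_{a,l}(u)\qquad(1\leq a,b\leq n).
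\]
Now take $(k,l,a,b)=(i,i+1,i+1,j)$ and $(k,l,a,b)=(j-1,j,i,j-1)$.

(3) Apply (1) and (2) to the shape $(i,n-i)$.
\end{proof}

For $i<j$, a {\em root vector of type $(i,j;r)$} is an iterated commutator of elements
\begin{equation}\label{rootvector}
e_i^{(r_i)},\ e_{i+1}^{(r_{i+1})},\ \dots,\ e_{j-1}^{(r_{j-1})},
\qquad r_h\geq1,\quad \sum_h(r_h-1)=r,
\end{equation}
taken once each, in this order, with any placement of brackets. The commutator of root vectors of
types $(i,k;r)$ and $(k,j;s)$ is a root vector of type $(i,j;r+s)$.

Suppose that $[j]=[i]+1$, and let $k$ be the last index of block $[i]$.
By Lemma \ref{lem:gauss}, $E_{i,j}^{(r)}$ arises from $E_{k,k+1}^{(r)}=e_k^{(r)}$ by successive
commutators with elements $e_h^{(1)}$ such that $[h]=[h+1]$, and it is a root vector of type
$(i,j;r-1)$.

\subsection{The modular shifted Yangian}
Let $\sigma$ be a shift matrix and let $\mu$ be {\em admissible}, which means that $s_{i,j}=0$
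whenever $[i]=[j]$. Then $s_{i,j}$ depends only on $[i]$ and $[j]$.
The {\em shifted Yangian} ${}^\mu Y_n(\sigma)$ is the subalgebra of $Y_n$ generated by the
$D_{i,j}^{(r)}$ with $[i]=[j]$ and $r>0$, together with
\begin{equation}\label{generators}
E_{i,j}^{(r)}\quad(r>s_{i,j}),\qquad F_{j,i}^{(r)}\quad(r>s_{j,i}),\qquad\text{where }[j]=[i]+1.
\end{equation}
Elements ${}^\sigma E_{i,j}^{(r)}$ $(r>s_{i,j})$ and ${}^\sigma F_{j,i}^{(r)}$ $(r>s_{j,i})$ of this algebra
are defined for all $[i]<[j]$ as follows. For adjacent blocks they are the elements
\eqref{generators}. Otherwise choose $k$ with $[k]=[j]-1$ and put
\[
{}^\sigma E_{i,j}^{(r)}:=[{}^\sigma E_{i,k}^{(r-s_{k,j})},E_{k,j}^{(s_{k,j}+1)}],\qquad
{}^\sigma F_{j,i}^{(r)}:=[F_{j,k}^{(s_{j,k}+1)},{}^\sigma F_{k,i}^{(r-s_{j,k})}].
\]
Our arguments apply to every choice of $k$. By induction on $[j]-[i]$,
\begin{equation}\label{EFroot}
{}^\sigma E_{i,j}^{(r)}\text{ and }\tau\big({}^\sigma F_{j,i}^{(r)}\big)
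\text{ are root vectors of type }(i,j;r-1).
\end{equation}

For the shape $(1^n)$, which is always admissible, we write $Y_n(\sigma)$, ${}^\sigma e_{i,j}^{(r)}$ and
${}^\sigma f_{j,i}^{(r)}$. The structure theory that we quote concerns this shape only.

\begin{Theorem}[{\cite[Section 4]{BT}}]\label{thm:Drinfeld}
The following statements hold.
\begin{enumerate}
\item The Drinfeld generators generate $Y_n$. The $d_i^{(r)}$ commute with one another, and
\begin{equation}\label{de}
[d_i^{(r)},e_j^{(s)}]=(\delta_{i,j}-\delta_{i,j+1})\sum_{q=0}^{r-1}d_i^{(q)}e_j^{(r+s-1-q)}.
\end{equation}
\item The ordered monomials in the elements $d_i^{(r)}$ $(r>0)$, ${}^\sigma e_{i,j}^{(r)}$
$(i<j,\ r>s_{i,j})$ and ${}^\sigma f_{j,i}^{(r)}$ $(i<j,\ r>s_{j,i})$ form a basis of $Y_n(\sigma)$.
\item Let $\rho=(\rho_{i,j})$ be an upper triangular shift matrix, with transpose $\rho^t$. There is an
isomorphism $\iota:Y_n(\rho)\to Y_n(\rho^t)$ such that
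\[
\iota(d_i^{(r)})=d_i^{(r)},\qquad \iota(e_h^{(r)})=e_h^{(r-\rho_{h,h+1})},\qquad
\iota(f_h^{(r)})=f_h^{(r+\rho_{h,h+1})}.
\]
\end{enumerate}
\end{Theorem}

Part (1) is contained in \cite[Theorem 4.3]{BT}, and (2) is the PBW theorem for $Y_n(\sigma)$.
Part (3) is the change of shift matrix of \cite[Section 4.5]{BT}. It holds because this
renumbering of superscripts preserves the Drinfeld relations \cite[Theorem 4.15]{BT}.
In characteristic zero all three parts are in \cite[Section 2]{BK2}.

\begin{Lemma}\label{lem:shape}
For every admissible $\mu$ we have ${}^\mu Y_n(\sigma)=Y_n(\sigma)$.
\end{Lemma}

\begin{proof}
Let $L$ be the algebra generated by the $D_{i,j}^{(r)}$. The Gauss factors $f'(u)$, $d(u)$, $e'(u)$ of
$D(u)$ have coefficients in $L$, and these coefficients generate $L$. By Lemma \ref{lem:gauss}(3)
and $\tau$, the algebra $L$ is therefore generated by the $d_i^{(r)}$ and the $e_h^{(r)},f_h^{(r)}$ with
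$[h]=[h+1]$. So $Y_n(\sigma)$ is generated by $L$ and those elements of \eqref{generators} for which
$j=i+1$. By Lemma \ref{lem:gauss}(2) and $\tau$, the other elements of \eqref{generators} arise from
these by commutators with elements of $L$.
\end{proof}

\subsection{A filtration}
Give $t_{i,j}^{(r)}$ degree $pr-1$ for $r>0$, and let $\Fil_a$ be the span of the products of generators of
total degree at most $a$. If $y\in\Fil_a\setminus\Fil_{a-1}$, we say that $y$ has {\em degree} $a$, and
we call its image $\gr y\in\Fil_a/\Fil_{a-1}$ its {\em symbol}. For a subalgebra $A\subseteq Y_n$, let
$\gr A$ be the span of the symbols of its nonzero elements.

\begin{Lemma}\label{lem:gr}
There is an isomorphism $\gr Y_n\cong S(\fg)$ under which $\gr t_{i,j}^{(r)}=e_{i,j}t^{r-1}$, and it is
compatible with the inclusion $Y_n\subseteq Y_{n+1}$. If $\{\gr x,\gr y\}$ is nonzero, then it is the
symbol of $[x,y]$. In particular, commuting elements have Poisson commuting symbols.
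\end{Lemma}

\begin{proof}
The summand $q=0$ of \eqref{RTT} is $\delta_{k,j}t_{i,l}^{(r+s-1)}-\delta_{i,l}t_{k,j}^{(r+s-1)}$. Its terms
have degree
\[
p(r+s-1)-1=(pr-1)+(ps-1)-(p-1),
\]
and the terms of the other summands have smaller degree.
Hence $[\Fil_a,\Fil_b]\subseteq\Fil_{a+b-(p-1)}$. So $\gr Y_n$ is commutative, and $\Fil_a$ is spanned by the
ordered monomials of total degree at most $a$. The first assertion now follows from
Theorem \ref{thm:PBW}. The commutator induces a biderivation of $\gr Y_n$ of degree $-(p-1)$.
On the generators it is the Lie bracket of $\fg$, so it is the Poisson bracket.
\end{proof}

Since $S(\fg)$ is a domain, we have $\gr(xy)=(\gr x)(\gr y)$ for nonzero $x$ and $y$.

\begin{Lemma}\label{lem:symbols}
For $[i]=[j]$ and $r>0$, the symbol of $D_{i,j}^{(r)}$ is $e_{i,j}t^{r-1}$. If $x$ is a root vector of type
$(i,j;r)$, then $\gr x=e_{i,j}t^r$ and $\gr\tau(x)=e_{j,i}t^r$. Moreover, $\gr Y_n(\sigma)=S(\fg_\sigma)$.
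\end{Lemma}

\begin{proof}
The matrix $T^{(r)}-F^{(r)}-D^{(r)}-E^{(r)}$ is a sum of products of two or three coefficients of
$F(u)$, $D(u)$, $E(u)$, with positive superscripts adding up to $r$. By induction on $r$, its entries
lie in $\Fil_{pr-2}$. This gives the symbol of $D_{i,j}^{(r)}$ and, for the shape $(1^n)$, the symbols
$\gr d_i^{(r)}=e_{i,i}t^{r-1}$ and $\gr e_h^{(r)}=e_{h,h+1}t^{r-1}$. The claim about $x$ follows from
Lemma \ref{lem:gr}, and $\tau$ preserves the filtration and induces transposition on $\fg$.
Finally, the symbols of the basis elements in Theorem \ref{thm:Drinfeld}(2) are the monomials in
$X_\sigma$, each occurring once.
\end{proof}

\begin{Lemma}\label{lem:lift}
Let $A$ be a subalgebra of $Y_n$ and let $(a_\lambda)$ be a family of commuting nonzero elements of $A$.
Suppose that the symbols $\gr a_\lambda$ are algebraically independent and that
$\gr A\subseteq\kk[\gr a_\lambda]$. Then $A$ is the free polynomial algebra on the $a_\lambda$.
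\end{Lemma}

\begin{proof}
The monomials in the $a_\lambda$ have linearly independent symbols, so they are linearly independent.
The degree of a nonzero element of $A$ can be lowered by subtracting a combination of these
monomials, so they span $A$.
\end{proof}

\section{Centers of $Y_n$ and $Y_n(\sigma)$}\label{sec:centers}

We keep the shift matrix $\sigma$ and the admissible shape $\mu$. Following \cite{BT,CH}, define
\begin{align*}
c(u)&:=d_1(u)d_2(u-1)\cdots d_n(u-n+1),\\
b_i(u)&:=d_i(u)d_i(u-1)\cdots d_i(u-p+1),\\
bc(u)&:=c(u)c(u-1)\cdots c(u-p+1),\\
B_{i,j}(u)&:=D_{i,j}(u)D_{i,j}(u-1)\cdots D_{i,j}(u-p+1)\qquad([i]=[j]).
\end{align*}
All their coefficients lie in $Y_n(\sigma)$. The $d_i^{(r)}$ commute and the shifts in $bc(u)$ run over
$\mathbb F_p$, so
\begin{equation}\label{bc}
bc(u)=b_1(u)\cdots b_n(u).
\end{equation}

\subsection{Harish-Chandra center}
The {\em Harish-Chandra center} $Z_{\HC}(Y_n(\sigma))$ is the algebra generated by the $c^{(r)}$, $r>0$.

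\begin{Lemma}\label{lem:cartan}
The coefficients of $c(u)$ and $b_i(u)$ are central in $Y_n$, and $\gr c^{(r)}=z_{r-1}$ for $r>0$.
\end{Lemma}

\begin{proof}
Fix $j<n$. Let $V$ be the space with basis $\{e_j^{(s)};~s>0\}$, and let $\theta$ be the linear operator
$e_j^{(s)}\mapsto e_j^{(s+1)}$ on $V$. With $\varepsilon:=\delta_{i,j}-\delta_{i,j+1}$, relation \eqref{de} says that
$[d_i(u),x]=\varepsilon\,d_i(u)(u-\theta)^{-1}x$ for $x\in V$. Replacing $u$ by $u-h$, where $h\in\kk$, we get
\[
d_i(u-h)^{-1}\,x\,d_i(u-h)=\frac{u-h-\theta-\varepsilon}{u-h-\theta}\,x,
\]
with the fraction expanded in powers of $u^{-1}$. This formula extends termwise to $x\in V[[u^{-1}]]$.
Conjugation by $b_i(u)$ and by $c(u)$ therefore acts on $V[[u^{-1}]]$ as
\[
\prod_{h\in\mathbb F_p}\frac{u-h-\theta-\varepsilon}{u-h-\theta}=1
\qquad\text{and}\qquad
\frac{u-j-\theta}{u-j+1-\theta}\cdot\frac{u-j-\theta+1}{u-j-\theta}=1,
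\]
respectively. So both series commute with every $e_j^{(s)}$. They are fixed by $\tau$, so they commute
with every $f_j^{(s)}$. They also commute with every $d_k^{(s)}$, and centrality follows.

The difference $c^{(r)}-\sum_id_i^{(r)}$ is a combination of products of elements $d_i^{(s)}$, $s>0$.
Each product has total superscript less than $r$, or has total superscript $r$ and at least two
factors. The difference thus lies in $\Fil_{pr-2}$, and $\gr c^{(r)}=z_{r-1}$.
\end{proof}

\subsection{Diagonal $p$-central elements}
The next lemma is the reason for our choice of degrees.

\begin{Lemma}\label{lem:norm}
Let $X(u)\in Y_n[[u^{-1}]]$ have commuting coefficients, with $X^{(0)}\in\kk$ and with $X^{(r)}$ of degree
$pr-1$ for all $r>0$. Then for $r>0$ the coefficient of $u^{-rp}$ in $X(u)X(u-1)\cdots X(u-p+1)$ has symbol
$(\gr X^{(r)})^p$.
\end{Lemma}

\begin{proof}
The series $(u-h)^{-s}$ is $u^{-s}$ plus higher powers of $u^{-1}$. So the coefficient in question is the
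coefficient of $u^{-rp}$ in $X(u)^p$, namely $(X^{(r)})^p$, plus a combination of products
$X^{(s_1)}\cdots X^{(s_p)}$ with $s_1+\dots+s_p\leq rp-1$. The first term has degree $p(rp-1)$, and these
products have smaller degree.
\end{proof}

In particular,
\begin{equation}\label{grbc}
\gr bc^{(rp)}=z_{r-1}^{\,p}\qquad(r>0).
\end{equation}

\begin{Proposition}\label{prop:diagonal}
Let $\mu$ be any composition of $n$ and let $[i]=[j]$. The coefficients of $B_{i,j}(u)$ are central in $Y_n$,
and $\gr B_{i,j}^{(rp)}=(e_{i,j}t^{r-1})^p$ for $r>0$.
\end{Proposition}

\begin{proof}
Let $a=[i]$, and let $D_a(u)$ be the $a$-th diagonal block of $D(u)$. For a row vector $\xi$ and a column
vector $\eta$ in $\kk^{\mu_a}$, put $X(u):=\xi D_a(u)\eta$. Call $(\xi,\eta)$ {\em good} if the coefficients of
$X(u)$ commute and those of $X(u)X(u-1)\cdots X(u-p+1)$ are central.

The upper left entry of $D_a(u)$ is $d_k(u)$, where $k$ is the first index of the block. By
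Lemma \ref{lem:cartan}, the pair of first unit vectors is good. For block diagonal $g\in GL_n(\kk)$ with
$a$-th block $g_a$, the automorphism $T(u)\mapsto gT(u)g^{-1}$ sends $D_a(u)$ to $g_aD_a(u)g_a^{-1}$, by uniqueness
of the Gauss decomposition. So the first row of $g_a$ and the first column of $g_a^{-1}$ form a good pair.
Every pair with $\xi\eta=1$ occurs in this way: take for the columns of $g_a^{-1}$ the vector $\eta$ followed by
a basis of $\ker\xi$. After rescaling $\xi$, every pair with $\xi\eta\neq0$ is good.

Being good is a system of polynomial equations in $(\xi,\eta)$, and the pairs with $\xi\eta\neq0$ are Zariski
dense. Hence all pairs are good. Choose unit vectors such that $X(u)=D_{i,j}(u)$, and apply
Lemmas \ref{lem:symbols} and \ref{lem:norm}.
\end{proof}

\subsection{Off-diagonal $p$-central elements}
For the shape $(n)$ there is only one block, so Proposition \ref{prop:diagonal} already lifts every
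$(e_{i,j}t^r)^p$ to a central element of $Y_n$. This yields a test for centrality.

\begin{Proposition}\label{prop:centralizer}
For any shift matrix $\rho$, the centralizer of $Y_n(\rho)$ in $Y_n$ is $Z(Y_n)$.
\end{Proposition}

\begin{proof}
Let $C$ be the centralizer. By Lemmas \ref{lem:gr} and \ref{lem:symbols}, $\gr C$ Poisson commutes with
$\fg_\rho$, hence with $\gl_nt^M$ for large $M$. Lemma \ref{lem:invariants}(1), for the zero shift matrix, gives
\[
\gr C\subseteq\kk[z_r,\,(e_{i,j}t^r)^p;~r\geq0,\ (i,j)\neq(1,1)].
\]
The listed generators are algebraically independent. They are the symbols of the central elements
$c^{(r+1)}$ and $B_{i,j}^{(rp+p)}$, the latter taken for the shape $(n)$. By Lemma \ref{lem:lift}, these central
elements generate $C$.
\end{proof}

\begin{Proposition}\label{prop:offdiagonal}
If $x$ is a root vector, then $x^p$ and $\tau(x)^p$ are central in $Y_n$.
\end{Proposition}

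\begin{proof}
Let $x$ be an iterated commutator of the elements \eqref{rootvector}. Let $\rho$ be the upper triangular shift
matrix with $\rho_{h,h+1}=r_h-1$ for $i\leq h<j$ and $\rho_{h,h+1}=0$ for all other $h$. Then $x\in Y_n(\rho)$.
The map $\iota$ of Theorem \ref{thm:Drinfeld}(3) sends $e_h^{(r_h)}$ to $t_{h,h+1}^{(1)}$, so $\iota(x)=t_{i,j}^{(1)}$ by
\eqref{adjoint}.

Again by \eqref{adjoint}, for each $r>0$ the operator $\ad t_{i,j}^{(1)}$ acts on the span of the $t_{k,l}^{(r)}$ as
$\ad e_{i,j}$ acts on $\gl_n$. The identity $(\ad y)^p=\ad(y^p)$ holds in every associative $\kk$-algebra, and the
$p$-th power of the matrix $e_{i,j}$ is zero. Hence $(t_{i,j}^{(1)})^p$ is central in $Y_n$.
Since $\iota$ is injective, $x^p$ commutes with $Y_n(\rho)$. By Proposition \ref{prop:centralizer} it is central in
$Y_n$, and so is $\tau(x)^p=\tau(x^p)$.
\end{proof}

\subsection{The center of $Y_n(\sigma)$}
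As in \cite{CH}, the {\em $p$-center} $Z_p({}^\mu Y_n(\sigma))$ is the algebra generated by the sets
\begin{align*}
I_p&:=\{B_{i,j}^{(rp)};~[i]=[j],\ r>0\},\\
J_p&:=\{({}^\sigma E_{i,j}^{(r)})^p;~[i]<[j],\ r>s_{i,j}\},\\
K_p&:=\{({}^\sigma F_{j,i}^{(r)})^p;~[i]<[j],\ r>s_{j,i}\}.
\end{align*}
Let $\Omega:=(I_p\cup J_p\cup K_p)\setminus\{B_{1,1}^{(rp)};~r>0\}$. Recall that ${}^\mu Y_n(\sigma)=Y_n(\sigma)$.
We abbreviate its center, Harish-Chandra center and $p$-center to $Z$, $Z_{\HC}$ and $Z_p$.

\begin{Theorem}\label{thm:main}
For every shift matrix $\sigma$ and admissible shape $\mu$, the subalgebras $Z_{\HC}$ and $Z_p$ generate $Z$.
The following are free polynomial algebras on the stated generators:
\begin{enumerate}
\item $Z_{\HC}$, on $\{c^{(r)};~r>0\}$;
\item $Z_p$, on $I_p\cup J_p\cup K_p$;
\item $Z$, on $\Omega\cup\{c^{(r)};~r>0\}$;
\item $Z_{\HC}\cap Z_p$, on $\{bc^{(rp)};~r>0\}$.
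\end{enumerate}
Furthermore, $Z_p=Y_n(\sigma)\cap Z(Y_{n+1})$. In particular, $Z_p$ does not depend on $\mu$.
\end{Theorem}

\begin{proof}
Put $A:=Y_n(\sigma)\cap Z(Y_{n+1})$, a subalgebra of $Z$. The Gauss factors for $Y_n$ of shapes $\mu$ and $(1^n)$
are the upper left corners of those for $Y_{n+1}$ of shapes $(\mu,1)$ and $(1^{n+1})$. So the series $b_i(u)$ and
$B_{i,j}(u)$ of $Y_n$ coincide with the series of the same name in $Y_{n+1}$, and root vectors of $Y_n$ are root vectors
of $Y_{n+1}$. Apply Lemma \ref{lem:cartan} and Propositions \ref{prop:diagonal} and \ref{prop:offdiagonal} to
$Y_{n+1}$. In view of \eqref{EFroot} and \eqref{bc}, we obtain
\[
I_p\cup J_p\cup K_p\cup\{bc^{(rp)};~r>0\}\subseteq A.
\]
By Proposition \ref{prop:diagonal}, \eqref{EFroot} and Lemma \ref{lem:symbols}, taking symbols maps
$I_p\cup J_p\cup K_p$ bijectively onto $\{y^p;~y\in X_\sigma\}$, and $\Omega$ onto $\{y^p;~y\in X_\sigma^\circ\}$.

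By Lemmas \ref{lem:gr} and \ref{lem:symbols}, both $\gr Z$ and $\gr A$ lie in $S(\fg_\sigma)$. The first Poisson
commutes with $\fg_\sigma$ and the second with $\gl_{n+1}[t]$. Lemma \ref{lem:invariants} therefore gives
\begin{align}
\gr Z&\subseteq\kk[z_r,\,y^p;~r\geq0,\ y\in X_\sigma^\circ],\label{boundZ}\\
\gr A&\subseteq\kk[y^p;~y\in X_\sigma]=\kk[z_r^{\,p},\,y^p;~r\geq0,\ y\in X_\sigma^\circ],\label{boundA}
\end{align}
where the equality holds because $z_r^{\,p}=\sum_i(e_{i,i}t^r)^p$. Each of these three generating sets consists
of powers of the elements of a basis of $\fg_\sigma$, so it is algebraically independent.

We apply Lemma \ref{lem:lift} to each set. From \eqref{boundZ} and Lemma \ref{lem:cartan} we get (3).
This implies (1), and it shows that $Z_{\HC}$ and $Z_p$ generate $Z$. From the first set in \eqref{boundA} we see
that $A$ is freely generated by $I_p\cup J_p\cup K_p$. This proves (2) and the equality $Z_p=A$.
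From the second set in \eqref{boundA} and from \eqref{grbc} we see that $Z_p=A$ is also freely generated by
$\Omega\cup\{bc^{(rp)};~r>0\}$.

Thus $Z_p=R[\Omega]$, where $R\subseteq Z_{\HC}$ is the free polynomial algebra on the $bc^{(rp)}$. By (3), the
monomials in $\Omega$ are linearly independent over $Z_{\HC}$. Hence $Z_{\HC}\cap R[\Omega]=R$, which is (4).
\end{proof}

\end{document}
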